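\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calB}{\mathcal B}

\begin{document}
\title{Divisibility of polynomials and degeneracy of integral points with fewer divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,\dots,F_r,G$ be forms in general position on $\PP^n$ with $\deg F_i\ge\deg G$. Rousseau, Turchet and Wang proved that, for $r\ge 2n+1$, the $S$-integral points at which every $F_i$ divides $G$ are finite in number outside a proper closed set that does not depend on the field. Using the Subspace Theorem, we lower this bound in every dimension $n\ge2$. In particular $r>\frac{e}{e-1}n+2\sqrt n$ suffices, where $\frac e{e-1}=1.58\dots$. We obtain the same leading term with no hypothesis on the position of $G$, and for entire curves. We also show that the optimal bound $r\ge n+2$ follows from Vojta's conjecture, however singular the hypersurfaces are.
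\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to reduce the number of divisibility conditions needed to force the degeneracy of integral points. Corvaja and Zannier showed in \cite[Theorem 4]{CZ10} that five conditions $F_i\mid G$ suffice on $\PP^2$. Rousseau, Turchet and Wang proved in \cite[Theorems 1.1 and 4.1]{RTW} that $2n+1$ conditions suffice in dimension $n$, with an exceptional set independent of the number field. They also treated the stronger condition $F_1\cdots F_r\mid G$, for which their bound $r\ge n+2$ is already optimal.

Our results are stated in terms of
\[
\rho(n):=\min\Big\{\,n+\sqrt{\tfrac{n(n+1)}2}\ ,\ \ \frac{e}{e-1}\,n+2\sqrt n\,\Big\}.
\]

\begin{theorem}\label{main}
Let $n\ge2$ and let $k$ be a number field. Let $F_1,\dots,F_r,G\in k[x_0,\dots,x_n]$ be nonconstant homogeneous polynomials with $\deg F_i\ge\deg G$ for all $i$. Assume that
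\begin{itemize}
\item[(i)] $r>\rho(n)$, and no $n+1$ of $F_1,\dots,F_r,G$ have a common zero in $\PP^n(\bar k)$; or
\item[(ii)] $r>\rho(n+1)$, and no $n+1$ of $F_1,\dots,F_r$ have a common zero in $\PP^n(\bar k)$.
\end{itemize}
Then there is a proper closed subset $Z\subset\PP^n$ with the following property. Let $k'/k$ be a finite extension and let $\calO_S\subset k'$ be a ring of $S$-integers containing the coefficients of the polynomials. Then only finitely many points of $\PP^n(k')\setminus Z$ have coordinates $x\in\calO_S^{n+1}$ such that
\begin{equation}\label{div}
F_i(x)\mid G(x)\quad\text{in }\calO_S,\qquad i=1,\dots,r .
\end{equation}
\end{theorem}

The smallest values of $r$ compare as follows.
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&10&100&1000\\ \hline
2n+1&5&7&9&11&21&201&2001\\
\text{Theorem \ref{main} (i)}&4&6&8&9&18&172&1646
\end{array}
\]
The value $r=4$ for $n=2$ can also be deduced from \cite[Theorem 4.1 (ii)]{RTW}.

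Theorem \ref{main} comes from a height inequality. For forms of equal degree it says that the denominators of the numbers $G(x)/F_i(x)$ have product at least a fixed power of the height of $x$. The variety need not be Cohen--Macaulay. We write $a^+=\max\{a,0\}$, and $\equiv$ for numerical equivalence.

\begin{theorem}[Compare with {\cite[Theorem 4.1 (i)]{RTW}}]\label{key}
Let $V$ be a projective variety of dimension $n\ge2$ over $k$ with an ample Cartier divisor $A$. Let $D_0,\dots,D_r$ be effective Cartier divisors with $D_i\equiv d_iA$ for positive integers $d_i$. Assume that
\begin{itemize}
\item[(i)] $r>\rho(n)$ and $D_0,\dots,D_r$ are in general position; or
\item[(ii)] $r>\rho(n+1)$ and $D_1,\dots,D_r$ are in general position.
\end{itemize}
Then there are $\delta>0$, depending only on $n$ and $r$, and a proper closed subset $Z\subset V$ such that, for every finite extension $k'/k$ and every finite set $S$ of places of $k'$ containing the Archimedean ones,
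\begin{equation}\label{keyineq}
\sum_{v\notin S}\sum_{i=1}^r\Big(\frac{\lambda_{D_i,v}(P)}{d_i}-\frac{\lambda_{D_0,v}(P)}{d_0}\Big)^+\ge\delta\,h_A(P)-O(1)
\qquad\text{for }P\in V(k')\setminus Z.
\end{equation}
\end{theorem}

\begin{corollary}[Compare with {\cite[Theorem 1.3]{RTW}}]\label{blowup}
In Theorem \ref{key} (i), assume that $d_i\ge d_0$ for all $i$. Let $\pi:X\to V$ be the blow-up of the product of the ideals of $D_i\cap D_0$, $1\le i\le r$. Let $E_i$ be the inverse image of $D_i\cap D_0$ and put $D=\sum_{i=1}^r(\pi^*D_i-E_i)$. Then $X\setminus D$ is arithmetically pseudo-hyperbolic.
\end{corollary}

The argument applies to holomorphic maps as well.

\begin{theorem}[Compare with {\cite[Section 7]{RTW}}]\label{analytic}
Let $F_1,\dots,F_r,G$ be as in Theorem \ref{main}, but with complex coefficients. There is a proper closed subset $Z\subset\PP^n$ containing every nonconstant curve $f=[f_0:\dots:f_n]$, with $f_j$ entire, such that each $F_i(f)$ divides $G(f)$ in the ring of entire functions.
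\end{theorem}

No such results hold for $r=n+1$: take $F_i=x_{i-1}$ and $G=x_0+\dots+x_n$, and let the $x_j$ be units. The best possible range in Theorem \ref{main} (i) is therefore $r\ge n+2$. For $n\ge3$ we do not reach it with the Subspace Theorem. We do show that it follows from Vojta's conjecture. This needs proof, because general position allows arbitrary singularities and tangencies.

\begin{theorem}\label{optimal}
Let $F_1,\dots,F_r,G$ be as in Theorem \ref{main} (i), but assume only $r\ge n+2$. There are a smooth projective variety $W$, a birational morphism $W\to\PP^n$ and a normal crossing divisor $\Gamma$ on $W$ such that $K_W+\Gamma$ is big and the solutions of \eqref{div} with $G(x)\ne0$ lift to a $(\Gamma,S)$-integral set.

Consequently, \emph{if} Vojta's inequality \eqref{vojta} holds for $(W,\Gamma)$, then \eqref{div} has only finitely many solutions in $\PP^n(k')$ outside a proper closed set. This set is independent of $k'$ and $S$ whenever the exceptional set in \eqref{vojta} is.
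\end{theorem}

Two proofs of Vojta's conjecture over number fields were announced this month, by Alp\"oge and a collaborator and by OpenAI \cite[Theorem A]{OAI}. See \cite[Section 1]{Lev26} for an account, and \cite[Theorem 2.2]{JOP} for the statement of the latter, which implies \eqref{vojta}. We have not verified these proofs. Granting either of them, Theorem \ref{optimal} gives degeneracy in the whole range $r\ge n+2$. Nothing else in this paper depends on them.

\medskip
\paragraph{\texttt{Ideas of the proof}}
As in the method of Corvaja--Zannier \cite{CZ04}, Autissier \cite{Aut} and Ru--Vojta \cite{RV}, we look for a linear system whose constant $\beta$ exceeds $1$. For forms of equal degree, we use all the monomials $\prod_i(F_i/G)^{b_i-N}$, $b_i\ge0$, whose integrality is forced by \eqref{div} and general position. This gives the first term in $\rho(n)$. For the second term we discard the monomials with $\sum b_i>TN$. Passing to a subspace with larger average vanishing is in the spirit of Faltings--W\"ustholz \cite{FW}. The resulting $\beta$ is a ratio of mixed volumes. We do not evaluate it for a given $T$. Instead we take a Laplace transform in $T$, which turns the mixed volumes into probabilities for independent exponential random variables. The use of monomials on the image of $V$ in $\PP^r$ follows Evertse--Ferretti \cite{EF}, and the passage from numerical to linear equivalence follows Levin \cite{Lev14}.

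Section \ref{sec:heights} fixes notation and recalls the Subspace Theorem. Section \ref{sec:basic} counts monomials by mixed volumes, and Section \ref{sec:beta} estimates $\beta$. Theorems \ref{main} and \ref{key} and Corollary \ref{blowup} are proved in Section \ref{sec:proof}, Theorem \ref{optimal} in Section \ref{sec:optimal}, and Theorem \ref{analytic} in Section \ref{sec:analytic}.

\section{Heights and integral points}\label{sec:heights}

Varieties are geometrically integral. Effective divisors on an $n$-dimensional variety are in \emph{general position} if any $j$ of them meet in dimension at most $n-j$, where negative dimension means that the intersection is empty.

The absolute values of a number field are normalized so that the product formula holds and $h(y)=\sum_v\log\|y\|_v$ is the absolute height, with $\|y\|_v=\max_i|y_i|_v$. An \emph{$M_k$-constant} is a family of real numbers $\gamma_v$, almost all zero. We use the standard properties of heights $h_D$ and Weil functions $\lambda_{D,v}$, as recalled in \cite[Section 2]{RTW}. A set of points of $X(k')\setminus D$ is \emph{$(D,S)$-integral} if $\lambda_{D,v}$ is bounded above on it, for $v\notin S$, by an $M_{k'}$-constant. The variety $X\setminus D$ is \emph{arithmetically pseudo-hyperbolic} if a single proper closed subset contains all but finitely many points of each such set, for all $k'$ and $S$.

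Suppose that the coordinates $x_i$, $i\in I$, have no common zero on a closed subset $Y\subset\PP^r$ defined over $k$. By the Nullstellensatz, for every absolute value $|\cdot|_v$ on an extension $K$ of $k$,
\begin{equation}\label{null}
\log\|y\|_v\le\log\max_{i\in I}|y_i|_v+\gamma_v\qquad(y\in Y(K)).
\end{equation}
The numbers $\gamma_v\ge0$ form an $M_K$-constant when $K$ is a number field, and $\gamma_v=0$ when $|\cdot|_v$ is trivial on $k$.

We use the Subspace Theorem with Vojta's control of the exceptional set.

\begin{theorem}[{\cite{Voj89}; see \cite[Theorem 3.5]{RTW}}]\label{subspace}
Let $\mathfrak B$ be a finite family of bases of the space of linear forms in $M$ variables over $k$. There is a finite union of hyperplanes $\mathcal H\subset\PP^{M-1}$ such that, for every finite extension $k'/k$, every finite set $S$ of its places and every $\epsilon>0$,
\[
\sum_{v\in S}\max_{\calB\in\mathfrak B}\sum_{L\in\calB}\log\frac{\|x\|_v}{|L(x)|_v}\le(M+\epsilon)h(x)+O(1)\qquad\text{for }x\in\PP^{M-1}(k')\setminus\mathcal H.
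\]
\end{theorem}

\section{Mixed volumes and some basic propositions}\label{sec:basic}

Fix $r>n\ge2$ and put $s=r-n$. For $b\in\R^r_{\ge0}$ write $|b|=\sum b_i$, and let $\Delta=\{b\in\R^r_{\ge0}:|b|\le1\}$. For a polytope $P\subset\R^r$ define $\nu_j(P)$ and $\nu(P)$ by
\begin{equation}\label{nu}
\vol(P+\tau\Delta)=\sum_{j=0}^r\nu_j(P)\frac{\tau^{r-j}}{(r-j)!}\quad(\tau\ge0),\qquad \nu(P):=\nu_n(P),
\end{equation}
with $\nu(\emptyset)=0$. Up to a positive constant, $\nu(P)$ is the mixed volume of $n$ copies of $P$ and $s$ copies of $\Delta$. So $\nu$ is monotone, homogeneous of degree $n$, invariant under permutations of the coordinates, and positive when $P$ has interior points \cite[Section 5.1]{Sch}. We call $P\subset\R^r_{\ge0}$ a \emph{lower polytope} if it has interior points and if $0\le b'\le b$ (coordinatewise) and $b\in P$ imply $b'\in P$.

\subsection{Counting monomials}
Let $Y\subset\PP^r$ be a variety of dimension $n$, over a field of characteristic zero, such that
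\begin{equation}\label{star}
x_0\text{ and any $n$ of }x_1,\dots,x_r\text{ have no common zero on }Y.
\end{equation}
In particular no coordinate vanishes identically on $Y$. Put $z_i=x_i/x_0$. Let $\calM(P)$ be the space of rational functions on $Y$ spanned by the monomials $z^b$ with $b\in P\cap\mathbb Z^r$.

\begin{proposition}\label{hilbert}
If $P$ is a lower polytope, then $\dim\calM(NP)\sim\deg Y\cdot\nu(P)N^n$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For every $\epsilon>0$ there is a rational lower polytope $P'$ with $P'\subset P\subset(1+\epsilon)P'$. By monotonicity and homogeneity we may thus assume that $P$ is a lattice polytope and that $N$ is an integer.

The toric variety $X$ of $P+\Delta$ has birational toric morphisms $\pi:X\to\PP^r$ and $X\to X_P$, where $X_P$ is the toric variety of $P$. Let $H=\pi^*\calO(1)$, and let $L$ be the pull-back of the ample line bundle $L_P$ on $X_P$ attached to $P$. We have $(L+\tau H)^r=r!\vol(P+\tau\Delta)$ by \cite[Sections 5.3--5.4]{FulT}, so $L^n\cdot H^s=n!\,\nu(P)$. Since $P+\Delta$ agrees with $\R^r_{\ge0}$ near the origin, $\pi$ is an isomorphism over $\{x_0\ne0\}$. Let $\widetilde Y\subset X$ be the strict transform of $Y$.

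Let $O\subset\{x_0=0\}$ be a torus orbit of codimension $c$ in $\PP^r$. By \eqref{star}, $\dim(Y\cap O)\le n-c$. An orbit of $X$ lying over $O$ has dimension at most $r-1$, so its fibres over $O$ have dimension at most $c-1$. Hence $\pi^{-1}(Y\cap\{x_0=0\})$ has dimension less than $n$. The refined pull-back of $[Y]$ under $\pi$ is an $n$-cycle class on $\pi^{-1}(Y)$ \cite[Section 8.1]{FulI}, and it must therefore be $[\widetilde Y]$. Thus
\[
L^n\cdot\widetilde Y=\deg Y\cdot(L^n\cdot H^s)=n!\deg Y\cdot\nu(P).
\]
The monomials with exponents in $NP$ form a basis of $H^0(X_P,L_P^N)$. For large $N$ this space surjects onto the sections of $L_P^N$ on the image of $\widetilde Y$ in $X_P$. That image is birational to $\widetilde Y$, so asymptotic Riemann--Roch concludes the proof.
\end{proof}

\subsection{A Laplace transform}
For $c\in\R^r_{\ge0}$ and $T\ge0$ let
\[
B(c,T)=\{b\in\R^r:\ 0\le b_i\le c_i\text{ for all }i,\ \ |b|\le T\}.
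\]
When $Y$ is linear, the corresponding spaces of monomials are of the kind studied in \cite{AP}. Let $\xi_1,\dots,\xi_r$ be independent exponential random variables of mean $1$. Let $\Pi(c)$ be the probability that $\xi_i\le c_i$ for at least $n$ indices $i$.

\begin{proposition}\label{laplace}
For every $\lambda>0$ we have $\displaystyle\int_0^\infty e^{-\lambda T}\nu(B(c,T))\,dT=\lambda^{-n-1}\,\Pi(\lambda c)$.
\end{proposition}

\begin{proof}
For $b\in\R^r_{\ge0}$ put $x=\sum\min\{b_i,c_i\}$ and $y=\sum(b_i-c_i)^+$. The largest value of $|b'|$ with $b'\le b$ and $b'\in B(c,T)$ is $\min\{x,T\}$. Hence $b\in B(c,T)+\tau\Delta$ if and only if $\tau\ge y+(x-T)^+$. Let $\sigma>\lambda$ and $\zeta=\lambda/\sigma$. Integrating \eqref{nu} against $\sigma e^{-\sigma\tau}d\tau$ gives
\[
\sum_j\nu_j(B(c,T))\,\sigma^{j-r}=\int_{\R^r_{\ge0}}e^{-\sigma y-\sigma(x-T)^+}\,db .
\]
We integrate this against $\lambda e^{-\lambda T}dT$, using
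\[
\int_0^\infty\lambda e^{-\lambda T-\sigma(x-T)^+}\,dT=\frac{e^{-\lambda x}-\zeta e^{-\sigma x}}{1-\zeta}.
\]
The two resulting integrals in $b$ are products of one-dimensional integrals. After multiplying by $\lambda^r$ we obtain
\[
\sum_j\zeta^{r-j}\lambda^{j+1}\int_0^\infty e^{-\lambda T}\nu_j(B(c,T))\,dT
=\frac{\prod_{i=1}^r\big(1-e^{-\lambda c_i}+\zeta e^{-\lambda c_i}\big)-\zeta^{r+1}}{1-\zeta}
\]
for all $0<\zeta<1$. The product is the probability generating function of $\#\{i:\xi_i>\lambda c_i\}$. So the coefficient of $\zeta^s$ on the right is the probability that this number is at most $s$, which is $\Pi(\lambda c)$.
\end{proof}

\section{Computing $\beta$}\label{sec:beta}

For $T>0$ consider the lower polytope
\[
Q_T=\Big\{b\in\R^r_{\ge0}:\ |b|\le T,\quad \sum_{i\in J}b_i\le\#J\ \text{ whenever }\#J\ge s+1\Big\}.
\]
It is symmetric in the coordinates, it contains $B(\mathbf 1,T)$ with $\mathbf 1=(1,\dots,1)$, and $|b|\le r$ on it.

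\begin{lemma}\label{level}
\begin{itemize}
\item[(i)] Suppose that at least $s+1$ coordinates of $q\in\R^r_{\ge0}$ are equal to $\max_iq_i$. Then the maximum of $\langle b,q\rangle$ on $Q_T$ is at most $|q|$, and it is attained on $B(\mathbf 1,T)$.
\item[(ii)] $\nu(Q_T)=\nu(B(\mathbf 1,T))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $t\ge0$ the set $J(t)=\{i:q_i>t\}$ is empty or has at least $s+1$ elements. So for $b\in Q_T$,
\[
\langle b,q\rangle=\int_0^\infty\sum_{i\in J(t)}b_i\,dt\le\int_0^\infty\min\{\#J(t),T\}\,dt\le|q|.
\]
Assume by symmetry that $q_1\ge\dots\ge q_r$. Then the first inequality is an equality at the point of $B(\mathbf 1,T)$ with coordinates $b_i=\min\{1,(T-i+1)^+\}$.

(ii) The mixed volume of polytopes $P_1,\dots,P_r$ equals $\frac1r\sum_u\max_{b\in P_1}\langle b,u\rangle\,\mathrm v(u)$. Here $u$ runs over unit vectors, and $\mathrm v(u)$ is the $(r-1)$-dimensional mixed volume of the faces of $P_2,\dots,P_r$ in the direction $u$ \cite[Section 5.1]{Sch}. Suppose that $s$ of $P_2,\dots,P_r$ are equal to $\Delta$ and that $\mathrm v(u)\ne0$. Then the face of $\Delta$ has dimension at least $s$, so the maximum of $0,u_1,\dots,u_r$ is attained at least $s+1$ times. Hence (i) applies to $u^+=(u_i^+)_i$. On a lower polytope $\langle\cdot,u\rangle$ and $\langle\cdot,u^+\rangle$ have the same maximum. Therefore $P_1=Q_T$ and $P_1=B(\mathbf 1,T)$ give the same mixed volume. Now replace the $n$ copies of $Q_T$ one at a time.
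\end{proof}

Let $Q_T(t)=\{b\in\R^r_{\ge0}:b+(t,0,\dots,0)\in Q_T\}$. These sets decrease with $t$. They are lower polytopes for $0\le t<\min\{T,s+1\}$ and empty for $t>\min\{T,s+1\}$. Define
\[
\beta(T)=\frac1{\nu(Q_T)}\int_0^\infty\nu(Q_T(t))\,dt .
\]

\begin{proposition}\label{beta}
If $r>\rho(n)$, then $\beta(T)>1$ for some $T>0$.
\end{proposition}

\begin{proof}
Let $\eta_j$ be the $j$-th smallest of $\xi_2,\dots,\xi_r$, and put
\[
U_0(\lambda)=\Pr(\eta_{n-1}\le\lambda),\qquad U_1(\lambda)=\Pr(\eta_n\le\lambda),\qquad U_2(\lambda)=\Pr(\eta_n+\xi_1/s\le\lambda).
\]
Conditioning on $\xi_1$ gives
\begin{equation}\label{cond}
\Pi(a,\lambda,\dots,\lambda)=U_0(\lambda)-e^{-a}\big(U_0(\lambda)-U_1(\lambda)\big).
\end{equation}

For $0\le t\le1$ let $c(t)=(1-t,1,\dots,1)$. For $1\le t\le s+1$ let $c(t)=(0,\theta,\dots,\theta)$ with $\theta=1-(t-1)/s$. If $T\ge t$, then $Q_T(t)\supset B(c(t),T-t)$. This is clear for $t\le1$. For $t\ge1$ it holds because $t+\theta(j-1)=1+(1-\theta)s+\theta(j-1)\le j$ whenever $j\ge s+1$. By Proposition \ref{laplace} and Lemma \ref{level} (ii),
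\[
\lambda^{n+1}\int_0^\infty e^{-\lambda T}\nu(Q_T)\big(\beta(T)-1\big)\,dT\ \ge\ \int_0^{s+1}e^{-\lambda t}\,\Pi(\lambda c(t))\,dt-\Pi(\lambda\mathbf 1).
\]
From \eqref{cond} we get
\begin{align*}
\int_0^1e^{-\lambda t}\,\Pi(\lambda c(t))\,dt-\Pi(\lambda\mathbf 1)&=\Big(\frac{1-e^{-\lambda}}\lambda-1\Big)U_0(\lambda),\\
\int_1^{s+1}e^{-\lambda t}\,\Pi(\lambda c(t))\,dt&=\frac{e^{-\lambda}}\lambda\int_0^{s\lambda}e^{-x}\,U_1\Big(\lambda-\frac xs\Big)dx=\frac{e^{-\lambda}}\lambda\,U_2(\lambda).
\end{align*}
Suppose that $\beta(T)\le1$ for all $T$. Then
\begin{equation}\label{psi}
(1-\lambda)\,U_0(\lambda)\le e^{-\lambda}\big(U_0(\lambda)-U_2(\lambda)\big)\qquad\text{for all }\lambda>0.
\end{equation}
We show that this forces $r\le\rho(n)$.

First let $\lambda\to0$. Then $U_0\sim\binom{r-1}{n-1}\lambda^{n-1}$ and $U_1\sim\binom{r-1}{n}\lambda^n$, so
\[
U_2\sim\frac s{n+1}\binom{r-1}n\lambda^{n+1}\sim\frac{s^2\lambda^2}{n(n+1)}\,U_0 .
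\]
Inequality \eqref{psi} reads $e^{-\lambda}U_2\le(e^{-\lambda}-1+\lambda)U_0$. It follows that $s^2\le n(n+1)/2$, that is,
\begin{equation}\label{first}
r\le n+\sqrt{n(n+1)/2}\le2n .
\end{equation}

Next we integrate \eqref{psi}. By the lack of memory of the exponential law, the differences $\eta_j-\eta_{j-1}$ (with $\eta_0=0$) are independent and exponential of mean $1/(r-j)$. Hence
\[
\mathbb E\,\eta_{n-1}=\sum_{j=s+1}^{r-1}\frac1j\le\log\frac rs,\qquad
\mathbb E\,e^{-\eta_{n-1}}=\frac{s+1}r,\qquad
\mathbb E\,e^{-\eta_n-\xi_1/s}=\frac{s+1}r\Big(\frac s{s+1}\Big)^2 .
\]
Since $U_0\ge U_2$, we obtain
\[
\frac12\,\mathbb E\Big[\big((1-\eta_{n-1})^+\big)^2\Big]=\int_0^1(1-\lambda)U_0\,d\lambda\le\int_0^\infty e^{-\lambda}(U_0-U_2)\,d\lambda=\frac{2s+1}{r(s+1)}<\frac2r .
\]
Jensen's inequality now gives $1-\log(r/s)<2/\sqrt r$, that is,
\begin{equation}\label{second}
e\,(r-n)<r\,e^{2/\sqrt r}.
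\end{equation}
Assume that $r>\frac e{e-1}n+2\sqrt n$. Together with $r\le2n$ this gives $n>22$ and $r>36$. We have $e^x\le1+1.2x$ on $[0,1/3]$, so \eqref{second} yields
\[
(e-1)r<en+2.4\sqrt r\le en+2.4\sqrt{2n}<en+2(e-1)\sqrt n,
\]
a contradiction. With \eqref{first}, this proves $r\le\rho(n)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{key}}\label{sec:proof}

\subsection{One technical lemma}\label{sec:local}
In this subsection $k$ is a number field or $\CC$. Let $r>\rho(n)$. By Proposition \ref{beta} we may fix $T$ and $\beta$, depending only on $n$ and $r$, with $1<\beta<\beta(T)$. Write $Q=Q_T$. Let $Y\subset\PP^r$ be a variety of dimension $n$ over $k$ satisfying \eqref{star}. We consider closed subsets $Y_0\subset Y$, defined over $k$, such that
\begin{equation}\label{starstar}
\text{no $n+1$ of }x_1,\dots,x_r\text{ have a common zero on }Y_0 .
\end{equation}

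Let $I\subset\{1,\dots,r\}$ have $n$ elements. By \eqref{star}, the homogeneous coordinate ring $R$ of $Y$ is finite over its polynomial subring $R_I=k[x_0,(x_i)_{i\in I}]$. Choose a maximal family of homogeneous elements $g_l\in R$ that are linearly independent over $R_I$, and a nonzero homogeneous $g\in R_I$ with $gR\subset\bigoplus_lR_Ig_l$. Put $w_{I,l}=g_l(1,z)/g(1,z)$. Every polynomial in $z_1,\dots,z_r$ then has a unique expansion on $Y$ of the form
\begin{equation}\label{expand}
\sum_{l}\ \sum_{a\in\mathbb Z_{\ge0}^I}c_{a,l}\,z_I^a\,w_{I,l},\qquad c_{a,l}\in k .
\end{equation}
Let $C$ bound $\deg g$ for all $I$. To expand $z^b$, expand $\prod_{i\notin I}z_i^{b_i}$ and multiply by $\prod_{i\in I}z_i^{b_i}$. This shows that the exponents $a$ occurring in $z^b$ satisfy
\begin{equation}\label{support}
a_i\ge b_i\quad(i\in I),\qquad |a|\le|b|+C .
\end{equation}

Let $Y^\circ\subset Y$ be the open set where the coordinates and all the elements $g$ are nonzero. Let $|\cdot|_v$ be an absolute value on an extension $K$ of $k$. For $y\in Y^\circ(K)$ define $p_v,q_v\in\R^r_{\ge0}$ and $\kappa_v\ge0$ by
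\[
p_{v,i}=\log^+|1/z_i(y)|_v,\qquad q_{v,i}=\log^+|z_i(y)|_v,\qquad \kappa_v=C\max_iq_{v,i}+\max_{I,l}\log^+|w_{I,l}(y)|_v .
\]
For a positive integer $N$ put
\[
\mathcal V=(z_1\cdots z_r)^{-N}\calM(NQ),\qquad M=\dim\mathcal V .
\]
Let $\Phi=(\phi_1,\dots,\phi_M)$ be a basis of $\mathcal V$ consisting of monomials $z^{b-N\mathbf 1}$ with $b\in NQ$.

\begin{lemma}\label{local}
For every sufficiently large $N$ there is a finite family $\mathfrak B$ of bases of $\mathcal V$ such that the following holds for all $K$, $v$ and $y\in Y^\circ(K)$.
\begin{itemize}
\item[(i)] $\log\|\Phi(y)\|_v\le N|p_v|+rN\gamma_v$, where $\gamma_v$ is given by \eqref{null} for $Y$ and all the sets $I\cup\{0\}$.
\item[(ii)] If $Y_0$ satisfies \eqref{starstar} and $y\in Y_0$, then some $\calB\in\mathfrak B$ satisfies
\[
\frac1M\sum_{f\in\calB}\log|f(y)|_v\le-(\beta-1)N|p_v|+\kappa_v+O(1),
\]
with an implied constant independent of $y$.
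\end{itemize}
\end{lemma}

\begin{proof}
We first construct the bases. Let $\calM_{i,j}\subset\calM(NQ)$ be spanned by the $z^b$ with $b\in NQ$ and $b_i\ge j$. Then $\calM_{1,j}=z_1^j\calM(NQ_T(j/N))$. So for $\epsilon>0$ and $N\ge1/\epsilon$,
\[
\sum_{j\ge1}\dim\calM_{1,j}\ge N\int_\epsilon^\infty\dim\calM(NQ_T(t))\,dt .
\]
Apply Proposition \ref{hilbert} and Fatou's lemma, and take $\epsilon$ small. The same argument works for each index $i$. As $\beta<\beta(T)$, for large $N$ we get
\begin{equation}\label{betaN}
\sum_{j\ge1}\dim\calM_{i,j}\ge\beta NM\qquad(1\le i\le r).
\end{equation}

Fix $I$, and fix a total order on the finitely many pairs $(a,l)$ that occur in the expansions \eqref{expand} of elements of $\calM(NQ)$. By Gaussian elimination, $\calM(NQ)$ has a basis $f_1,\dots,f_M$ whose lowest terms $(a^{(m)},l^{(m)})$, $1\le m\le M$, are distinct. The coefficients at these $M$ pairs define an isomorphism $\calM(NQ)\to k^M$. Let $i\in I$. By \eqref{support}, the coefficients with $a_i^{(m)}<j$ vanish on $\calM_{i,j}$. Hence $\#\{m:a^{(m)}_i\ge j\}\ge\dim\calM_{i,j}$. Summing over $j$ and using \eqref{betaN}, we find
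\begin{equation}\label{lead}
\sum_{m=1}^Ma_i^{(m)}\ge\beta NM\qquad(i\in I).
\end{equation}
Let $\mathfrak B$ contain one such basis, divided by $(z_1\cdots z_r)^N$, for each $I$ and each order.

Now fix $y$ and $v$, and write $p=p_v$, $q=q_v$ and $\mu=\max_iq_i$. Let $I$ be a set of $n$ indices for which $|z_i(y)|_v$ is smallest, and let $\mu'=\max_{i\in I}q_i$. By \eqref{star} and \eqref{null}, $\mu\le\mu'+\gamma_v$. At least $s+1$ of the $q_i$ are $\ge\mu'$, so Lemma \ref{level} (i) applies to the vector $(\min\{q_i,\mu'\})_i$. Since $|b|\le rN$ on $NQ$, it follows that
\begin{equation}\label{bq}
\langle b,q\rangle\le N|q|+rN\gamma_v\qquad(b\in NQ).
\end{equation}
As $\log|z^{b-N\mathbf 1}(y)|_v=\langle b,q\rangle-N|q|-\langle b,p\rangle+N|p|$, this proves (i).

For (ii), let $a$ occur in the expansion of some $z^b$ with $b\in NQ$. We have $q_i\ge\mu-\gamma_v$ for $i\notin I$. So \eqref{support} and \eqref{bq} give
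\[
\sum_{i\in I}a_iq_i\le\sum_{i\in I}b_iq_i+\Big(\sum_{i\notin I}b_i+C\Big)\mu\le N|q|+C\mu+2rN\gamma_v .
\]
Therefore
\[
\log\Big|\frac{z_I^a\,w_{I,l}}{(z_1\cdots z_r)^N}(y)\Big|_v\le-\sum_{i\in I}a_ip_i+N|p|+\kappa_v+2rN\gamma_v .
\]
Choose an order for which $\sum_{i\in I}a_ip_i$ is nondecreasing, and let $\calB$ be the corresponding basis. By the triangle inequality, its $m$-th element $f$ satisfies
\[
\log|f(y)|_v\le-\sum_{i\in I}a_i^{(m)}p_i+N|p|+\kappa_v+O(1).
\]
For $j\notin I$, apply \eqref{null} to $Y_0$ and $I\cup\{j\}$. This gives $p_j\le\log(\|y\|_v/|y_j|_v)=O(1)$. Thus $\sum_{i\in I}p_i=|p|-O(1)$, and (ii) follows from \eqref{lead} by averaging over $m$.
\end{proof}

\subsection{The height inequality}

\begin{proposition}\label{global}
Let $k$ be a number field, let $r>\rho(n)$, and let $Y\subset\PP^r$ be a variety of dimension $n$ satisfying \eqref{star}. Put $\delta_0=(\beta-1)/(2\beta)$. There is a proper closed subset $Z_Y\subset Y$ such that, for every $Y_0$ satisfying \eqref{starstar} and all $k'$ and $S$,
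\[
\sum_{v\notin S}\sum_{i=1}^r\log^+|y_0/y_i|_v\ge\delta_0\,h(y)-O(1)\qquad\text{for }y\in Y_0(k')\setminus Z_Y.
\]
\end{proposition}

\begin{proof}
The $w_{I,l}$ are fixed rational functions. Hence $\sum_v\kappa_v\le C_1h(y)+O(1)$ on $Y^\circ(k')$, with $C_1$ independent of $N$ and $k'$. Fix $N$ as in Lemma \ref{local} and such that
\begin{equation}\label{N}
(C_1+r)/N\le(\beta-1)/2 .
\end{equation}
View the elements of $\mathcal V$ as linear forms in $\phi_1,\dots,\phi_M$, and let $\mathcal H$ be given by Theorem \ref{subspace} for $\mathfrak B$. Put $Z_Y=(Y\setminus Y^\circ)\cup\Phi^{-1}(\mathcal H)$. This is a proper closed subset, because the $\phi_m$ remain linearly independent over $\bar k$. It does not depend on $Y_0$, $k'$ or $S$.

Let $y\in Y_0(k')\setminus Z_Y$, and put $\Sigma=\sum_{v\in S}|p_v|$ and $\Sigma'=\sum_{v\notin S}|p_v|$. We must bound $\Sigma'$ from below. For $v\in S$ let $\calB_v$ be given by Lemma \ref{local} (ii). We have $h(\Phi(y))\le rNh(y)$. So Theorem \ref{subspace} with $\epsilon=1/N$ yields
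\[
-\sum_{v\in S}\sum_{f\in\calB_v}\log|f(y)|_v\le M\sum_{v\notin S}\log\|\Phi(y)\|_v+r\,h(y)+O(1).
\]
Apply Lemma \ref{local} (ii) on the left and Lemma \ref{local} (i) on the right, and divide by $MN$. By \eqref{N},
\[
(\beta-1)\Sigma\le\Sigma'+\frac{\beta-1}2\,h(y)+O(1).
\]
Finally, $\Sigma+\Sigma'=\sum_ih(z_i(y))\ge h(y)$. Hence $\beta\,\Sigma'\ge\frac{\beta-1}2h(y)-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $d$ be a common multiple of the $d_i$. Replacing $D_i$ by $(d/d_i)D_i$ and $A$ by $dA$ multiplies both sides of \eqref{keyineq} by $d$. So we may assume that all $d_i=1$.

Suppose first that each $D_i$ is the divisor of a section $s_i$ of $\calO(A)$. In case (i), $\varphi=[s_0:\dots:s_r]$ is a finite morphism, and $Y=Y_0=\varphi(V)$ satisfies \eqref{star} and \eqref{starstar}. Up to an $M_{k'}$-constant we have $\lambda_{D_i,v}-\lambda_{D_0,v}=\log|s_0/s_i|_v$, and $h\circ\varphi=h_A+O(1)$. So Proposition \ref{global} gives \eqref{keyineq} with $\delta=\delta_0$ and $Z=\varphi^{-1}(Z_Y)$.

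In case (ii), let $Y\subset\PP^r$ be the cone with vertex $[1:0:\dots:0]$ over the image of the finite morphism $[s_1:\dots:s_r]$. It has dimension $n+1$ and satisfies \eqref{star} with $n+1$ in place of $n$. Let $Z_Y$ and $\delta_0$ be given by Proposition \ref{global} in dimension $n+1$. The images of the finite morphisms $\varphi_t=[ts_0:s_1:\dots:s_r]$, $t=1,2,\dots$, have Zariski dense union in $Y$. So we can choose $t$ such that $Y_0=\varphi_t(V)$ is not contained in $Z_Y$. This $Y_0$ satisfies \eqref{starstar} in dimension $n+1$, and we conclude as before with $Z=\varphi_t^{-1}(Z_Y)$.

Now assume only that $D_i\equiv A$. By Fujita's vanishing theorem and Castelnuovo--Mumford regularity \cite[Theorems 1.4.35 and 1.8.5]{Laz}, there is an ample divisor $A_0$ such that every Cartier divisor numerically equivalent to $A_0$ is base point free. Fix an integer $C_2$ with $C_2A-A_0$ ample, and an integer $m\ge2rC_2/\delta_0$. Choose successively general divisors $E_i\in|A_0+m(A-D_i)|$ over $k$, for $0\le i\le r$. The divisors $D_i'=mD_i+E_i$ are linearly equivalent to $mA+A_0$ and satisfy the same general position hypothesis as the $D_i$. Taking nonnegative Weil functions for the $E_i$, we have
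\[
(\lambda_{D_i',v}-\lambda_{D_0',v})^+\le m(\lambda_{D_i,v}-\lambda_{D_0,v})^++\lambda_{E_i,v}.
\]
Moreover $\sum_v\lambda_{E_i,v}=h_{E_i}+O(1)\le C_2h_A+O(1)$, because $C_2A-E_i$ is ample. By the case already treated, outside a proper closed set independent of $k'$ and $S$,
\[
m\sum_{v\notin S}\sum_{i=1}^r(\lambda_{D_i,v}-\lambda_{D_0,v})^++rC_2h_A\ge\delta_0\,m\,h_A-O(1).
\]
This gives \eqref{keyineq} with $\delta=\delta_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_0$ and $D_i$ be the divisors of $G$ and $F_i$, of degrees $d_0$ and $d_i$. They are ample, so the hypotheses on common zeros give general position. Let $Z$ be given by Theorem \ref{key}, enlarged to contain all the $D_i$. Let $x$ be a solution of \eqref{div} outside $Z$, and let $v\notin S$. Then $|G(x)|_v\le|F_i(x)|_v\le1$. Since $d_i\ge d_0$, the standard Weil functions satisfy
\[
\frac{\lambda_{D_i,v}(x)}{d_i}-\frac{\lambda_{D_0,v}(x)}{d_0}=\log\frac{|G(x)|_v^{1/d_0}}{|F_i(x)|_v^{1/d_i}}\le0 .
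\]
So \eqref{keyineq} bounds $h(x)$, and Northcott's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
The function $\min\{\lambda_{D_i,v},\lambda_{D_0,v}\}\circ\pi$ is a Weil function for $E_i$. Hence $(\lambda_{D_i,v}-\lambda_{D_0,v})^+\circ\pi$ is one for $\pi^*D_i-E_i$. As $d_i\ge d_0$, the left side of \eqref{keyineq} is bounded on the image of any $(D,S)$-integral set. Such a set is therefore finite outside $\pi^{-1}(Z\cup D_0)$.
\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{sec:optimal}

Let $W$ be a smooth projective variety over a number field $k'$, let $\Gamma$ be a reduced normal crossing divisor, and let $L$ be a big divisor. Vojta's conjecture \cite[Conjecture 3.4.3]{Voj87} asserts that for all $S$ and $\epsilon>0$,
\begin{equation}\label{vojta}
h_{K_W+\Gamma}(P)\le\sum_{v\notin S}\lambda_{\Gamma,v}(P)+\epsilon\,h_L(P)+O(1)
\end{equation}
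for all $P\in W(k')$ outside a proper closed subset.

\begin{proof}[Proof of Theorem \ref{optimal}]
We may assume that $r=n+2$. We may also replace the forms by powers of a common degree; this preserves \eqref{div}, since $\deg F_i\ge\deg G$. Let $D_0,\dots,D_r$ be the hypersurfaces defined by $G,F_1,\dots,F_r$. Choose a log resolution $\pi:W\to\PP^n$ of $\bigcup D_i$ which is an isomorphism outside $\bigcup D_i$ and on which each $u_i=G/F_i$ becomes a morphism to $\PP^1$. Let $\Gamma'$ be the reduced preimage of $\bigcup D_i$. Let $\Gamma\subset\Gamma'$ be the reduced union of the polar divisors of the $u_i$. Then $\lambda_{\Gamma,v}\le\sum_i\log^+|u_i|_v$ up to an $M_{k'}$-constant. So the solutions of \eqref{div} with $G(x)\neq0$ lift to a $(\Gamma,S)$-integral set.

To prove that $K_W+\Gamma$ is big we work over $\CC$. For $1\le j\le r$ consider the $n$-form
\[
\omega_j=\bigwedge_{i\ne j,\,i_0}d\log(F_i/F_{i_0})\in H^0(W,K_W+\Gamma').
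\]
Up to sign it does not depend on the choice of $i_0\ne j$. We claim that $\omega_j$ has no pole along a component $E$ of $\Gamma'-\Gamma$. Let $J=\{i\ge1:\pi(E)\subset D_i\}$. The claim is clear if $J$ is empty. Otherwise $\pi(E)\subset D_0$, because the $u_i$ have no pole along $E$. General position then gives $\dim\pi(E)\le n-\#J-1$. Choose $i_0\notin J\cup\{j\}$ and write $\omega_j=\pm\alpha'\wedge\alpha$, where $\alpha$ collects the factors with $i\notin J$. The form $\alpha$ has degree at least $n-\#J$, and it comes from a form that is regular at the generic point of $\pi(E)$. Thus $\alpha|_E=0$, and $\operatorname{Res}_E\omega_j=\pm(\operatorname{Res}_E\alpha')\wedge\alpha|_E=0$. This proves the claim, so $\omega_j\in H^0(W,K_W+\Gamma)$.

It remains to show that $[\omega_1:\dots:\omega_r]$ is generically finite. The image of the finite morphism $[F_1:\dots:F_r]$ is an irreducible hypersurface $\{\Theta=0\}\subset\PP^{n+1}$. It avoids the coordinate points, so $\Theta$ contains a pure power of each variable. Let $Y$ be its intersection with the torus of $\PP^{n+1}$. In logarithmic coordinates, $Y$ is locally a hypersurface in $\CC^{n+1}$, and the $\omega_j$ define its Gauss map.

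Suppose that this Gauss map is not generically finite. Its general fibres are then open pieces of affine subspaces of positive dimension \cite[Section 2]{GH}. Taking exponentials and Zariski closures, we see that a general point of $Y$ lies on a translate, contained in $Y$, of a subtorus of positive dimension. There are only countably many subtori $\mathbb T$, and each set $\{y:y\mathbb T\subset Y\}$ is closed. So $Y$ is stable under one subtorus $\mathbb T$ of positive dimension, and $\Theta$ is an eigenvector for $\mathbb T$. Comparing the pure powers in $\Theta$, we find that all the characters $(x_i/x_j)^{\deg\Theta}$ are trivial on $\mathbb T$. This is a contradiction, so $K_W+\Gamma$ is big.

Finally, assume \eqref{vojta} with $L=K_W+\Gamma$ and $\epsilon=1/2$. Then $h_L$ is bounded on the lifted solutions outside the exceptional set. Since $L$ is big, $h_L$ has the Northcott property outside a fixed proper closed subset of $W$. The last two assertions of the theorem follow.
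\end{proof}

\section{Degeneracy of holomorphic maps}\label{sec:analytic}

We use Cartan's theorem in the form given by Vojta (\cite{Voj97}; see \cite[Theorem 7.7]{RTW}). For a finite family $\mathfrak B$ of bases of the linear forms on $\CC^M$, there is a finite union of hyperplanes $\mathcal H$ with the following property. If $\epsilon>0$ and $\psi:\CC\to\PP^{M-1}$ is nonconstant with image not contained in $\mathcal H$, then
\begin{equation}\label{cartan}
\int_{|\zeta|=R}\max_{\calB\in\mathfrak B}\sum_{L\in\calB}\log\frac{\|\psi\|}{|L(\psi)|}\le(M+\epsilon)T_\psi(R)
\end{equation}
for $R$ outside a set of finite measure. Here the integral denotes the mean over the circle, and $T_\psi$ is the characteristic function.

\begin{proof}[Proof of Theorem \ref{analytic}]
Replace the forms by powers of a common degree. Define $Y$ as in the proof of Theorem \ref{key}, with $s_0=G$ and $s_i=F_i$, and apply Section \ref{sec:local} to $Y$ with $k=\CC$. By the First Main Theorem there is a constant $C_1$, independent of $N$, such that $\int_{|\zeta|=R}\kappa\le C_1T_y(R)+O(1)$ for every holomorphic curve $y:\CC\to Y$ that meets $Y^\circ$. Choose $N$ as in Lemma \ref{local} and \eqref{N}, and put $Z_Y=(Y\setminus Y^\circ)\cup\Phi^{-1}(\mathcal H)$. Choose $t$ such that the image $Y_0$ of $\varphi_t=[tG:F_1:\dots:F_r]$ is not contained in $Z_Y$, with $t=1$ in case (i). Let $Z=\varphi_t^{-1}(Z_Y)$.

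Suppose that $f$ is as in the statement and that $f(\CC)\not\subset Z$. Then $y=\varphi_t\circ f$ is nonconstant. So is $\psi=\Phi\circ y$, because for large $N$ each $z_i$ is a ratio of two elements of $\mathcal V$. The functions $1/z_i(y)$ are entire. Apply Lemma \ref{local} (i) to the field of meromorphic functions, with the absolute value given by the order of vanishing at a point of $\CC$. Here $p_v=0$ and $\gamma_v=0$, so all the $\phi_m(y)$ are entire. Therefore
\[
T_\psi(R)\le\int_{|\zeta|=R}\log\|\Phi(y)\|+O(1).
\]
We also have $T_\psi\le rNT_y+O(1)$. Now \eqref{cartan} with $\epsilon=1/N$, Lemma \ref{local} (ii) at the points of the circle, and \eqref{N} give
\[
(\beta-1)\sum_{i=1}^r\int_{|\zeta|=R}\log^+|1/z_i(y)|\le\frac{\beta-1}2\,T_y(R)+O(1)
\]
outside a set of finite measure. Since the $1/z_i(y)$ are entire, the sum on the left equals $\sum_iT_{z_i(y)}(R)+O(1)\ge T_y(R)-O(1)$. Thus $T_y$ is bounded, which is a contradiction.
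\end{proof}

\end{document}
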